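\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\var}{Var}
\newcommand{\cp}{\stackrel{P}{\to}}
\newcommand{\cd}{\stackrel{d}{\to}}

\title{Inference in Experiments with Greedily Matched Pairs and\\ Imperfect Compliance, without Smoothness or Close Matches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Wald estimator of the local average treatment effect in matched-pair experiments. Its existing limit theory requires the covariates of paired units to become close, which is implausible with more than a few covariates. We remove this requirement for the greedy algorithm that repeatedly draws an unpaired unit at random and pairs it with its nearest unpaired neighbor. For every covariate space and every measure of dissimilarity, the estimator is asymptotically normal, uniformly over distributions that satisfy a moment condition and a condition on the first stage. No smoothness is assumed and the dimension is unrestricted. The proof rests on a concentration inequality for greedy matchings with an absolute constant. We also characterize the pairing rules for which such a theorem holds, and show that it fails for optimal matching. Finally, after a slight randomization of the algorithm, we obtain a consistent variance estimator and an Anderson--Rubin test that is asymptotically exact at every compliance rate.
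\end{abstract}

\section{Introduction}

This paper asks what is needed for normal inference on the local average treatment effect when an i.i.d.\ sample is paired on baseline covariates and one member of each pair is randomly offered treatment. Theorem 3.1 of \citet{bgst} shows that the Wald estimator is asymptotically normal and efficient in such an experiment. It holds the distribution of the data fixed, and assumes that certain conditional moments are Lipschitz and that the average distance within pairs vanishes. The last assumption is demanding. \citet{cyt26} shows that no pairing rule attains the efficiency bound uniformly, even over linear models, once the number of covariates is of order $\log n$. An experiment that matches a few thousand units on a dozen covariates is therefore poorly described by a theory of close matches.

We first show that smoothness and closeness can both be dropped when pairs are formed by \emph{nearest available matching}: draw an unpaired unit at random, pair it with the most similar unpaired unit, and repeat. The covariates may take values in any measurable space and the dissimilarity may be any measurable function. These and the distribution may all change with the sample size. The Wald estimator remains asymptotically normal, and its variance is the efficiency bound plus an explicit term for the imbalance within pairs. The difficulty is that this imbalance is random, and that replacing a single unit can change most of the pairs. We prove that every bounded average over the pairs nevertheless concentrates, with a bound that depends only on the sample size.

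One might hope for the same conclusion under every pairing rule. We show that it holds for a rule if and only if the imbalance concentrates. This condition fails, in high dimension, both for optimal matching \citep{greevy} and for the greedy rule that always takes the closest remaining pair. Thus some assumption on the algorithm is unavoidable.

Next, we turn to testing. Without smoothness, the outcomes of adjacent pairs need not be informative about the variance. We instead bar a small random set of potential pairs from the design, and use those pairs to estimate the variance. The resulting \citet{ar} test is asymptotically exact however few compliers there are.

Our analysis builds on \citet{brs} and \citet{bgst}; the efficiency bound is that of \citet{blst}. \citet{cyt21,cyt24} already dispenses with Lipschitz conditions, the latter paper for a class of estimators that includes the Wald estimator, but for a fixed distribution and with close matches. Inference conditional on the sampled units, as in \citet{bhrst}, does not involve the sampling distribution of the pairs. Nearest available matching between two samples is studied by \citet{rubin}, and greedy algorithms are used to form experimental blocks by \citet{moore}. Our proof borrows several ideas. Coupling two greedy runs that differ in one unit is standard in online matching \citep{gl,bfp}, and \citet{vijay} obtains concentration of the cutoffs in serial dictatorship. The bijection in Lemma \ref{lem:rec} is a form of the promotion map of \citet{schutz}. The set process it produces is a voter model \citep{hl}, which we use in the manner of the evolving sets of \citet{mp}. Bounds on the total displacement caused by repeated averaging, of which Lemma \ref{lem:block} is a simple instance, are studied by \citet{chazelle}.

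Section \ref{sec:setup} gives the setup and Section \ref{sec:main} the results. Section \ref{sec:recs} discusses their use and what remains open. All proofs are in the appendices.

\section{Setup and Notation}\label{sec:setup}

There are $2n$ units. Unit $i$ has covariates $X_i$, potential take-up decisions $D_i(a)\in\{0,1\}$ under assignment $a\in\{0,1\}$, and integrable potential outcomes $Y_i(d)$ under take-up $d\in\{0,1\}$. The vectors $Z_i=(X_i,D_i(0),D_i(1),Y_i(0),Y_i(1))$ are i.i.d.\ with distribution $Q_n$. Both $Q_n$ and the measurable space in which $X_i$ takes values may depend on $n$. Given the assignment $A_i$, we observe $D_i=D_i(A_i)$ and $Y_i=Y_i(D_i)$. The share of compliers and the local average treatment effect of \citet{ia} are
\[
p_n=P\{D_i(1)>D_i(0)\},\qquad \Delta_n=E[Y_i(1)-Y_i(0)\mid D_i(1)>D_i(0)].
\]
Define
\[
\hat\Gamma_n(\delta)=\frac1n\sum_{i\le 2n}(2A_i-1)(Y_i-\delta D_i),\qquad \hat\phi_n=\frac1n\sum_{i\le 2n}(2A_i-1)D_i .
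\]
The Wald estimator is $\hat\Delta_n=\hat\Gamma_n(0)/\hat\phi_n$, so that $\hat\Delta_n-\Delta_n=\hat\Gamma_n(\Delta_n)/\hat\phi_n$. Let
\[
\sigma_n^2=n\var[\hat\Gamma_n(\Delta_n)],\qquad \omega_n^2=n\var[\hat\phi_n].
\]
As in \citet{bgst}, we work with $Y_i^*(a)=Y_i(D_i(a))-\Delta_nD_i(a)$. Under part (a) of the following assumption, $Y_i^*(0)$ and $Y_i^*(1)$ have a common mean $\mu_n$.

\begin{assumption}\label{a:Q}
(a) $D_i(1)\ge D_i(0)$ almost surely and $p_n>0$. (b) $0<\sigma_n<\infty$, and the sequence $(Y_i^*(a)-\mu_n)^2/\sigma_n^2$ is uniformly integrable for $a\in\{0,1\}$.
\end{assumption}

The pairs are $\{\pi(2j-1),\pi(2j)\}$, $j\le n$, for a permutation $\pi$.

\begin{assumption}\label{a:A}
The permutation $\pi$ is a function of the covariates and of randomness independent of the units. Within each pair, one unit is assigned to treatment by an independent fair coin.
\end{assumption}

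Put $\tau_i=Y_i^*(1)-Y_i^*(0)$, $L_i=Y_i^*(1)+Y_i^*(0)-2\mu_n$, and $m_n(x)=E[L_i\mid X_i=x]$. With $\xi_j=2A_{\pi(2j-1)}-1$,
\begin{equation}\label{eq:dec}
\sqrt n\,\hat\Gamma_n(\Delta_n)=\frac1{2\sqrt n}\sum_{i\le 2n}\tau_i+\frac1{2\sqrt n}\sum_{j\le n}\xi_j\big(L_{\pi(2j-1)}-L_{\pi(2j)}\big).
\end{equation}
Define the \emph{imbalance} in a function $f$ by
\[
I_n(f)=\frac1n\sum_{j\le n}\big(f(X_{\pi(2j-1)})-f(X_{\pi(2j)})\big)^2 .
\]
Taking variances in \eqref{eq:dec} gives
\begin{equation}\label{eq:var}
\sigma_n^2=\tfrac12\var[\tau_i]+\tfrac12E[\var[L_i|X_i]]+\tfrac14E[I_n(m_n)]=p_n^2\nu^2(Q_n)+\tfrac14E[I_n(m_n)],
\end{equation}
where
\[
\nu^2(Q_n)=p_n^{-2}\Big(E[\var[Y_i^*(1)|X_i]]+E[\var[Y_i^*(0)|X_i]]+\tfrac12\var[E[\tau_i|X_i]]\Big)
\]
is the limiting variance in \citet{bgst}. Hence Assumption \ref{a:Q}(b) holds, for example, if $p_n\nu(Q_n)$ is bounded away from zero and $Y_i^*(a)$ has bounded moments of some order above two. For a fixed distribution, it suffices that $\nu^2>0$ and that second moments are finite.

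We now describe the algorithm. Let $\rho_n(x,x')$ be any real measurable function, not necessarily symmetric, chosen independently of the sample. Let $\varepsilon_n\in[0,1/2]$.

\begin{assumption}\label{a:G}
Each set $\{i,j\}$ of two units is \emph{flagged} independently with probability $\varepsilon_n$. While unpaired units remain, one of them, $i$, is drawn uniformly at random. It is paired with the unpaired $j\ne i$ that minimizes $\rho_n(X_i,X_j)$ among those for which $\{i,j\}$ is not flagged, or among all unpaired $j\neq i$ if there are none. Ties go to the smallest index.
\end{assumption}

We call $i$ the \emph{chooser} of its pair and list it first. The ordinary greedy algorithm is the case $\varepsilon_n=0$. Flags are needed only in Section \ref{sec:var}.

\section{Main Results}\label{sec:main}

\subsection{Asymptotic Behavior of the Wald Estimator}

\begin{theorem}\label{t:main}
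Suppose Assumptions \ref{a:Q}--\ref{a:G} hold. Then $\sqrt n\,\hat\Gamma_n(\Delta_n)/\sigma_n\cd N(0,1)$. If in addition $\sqrt n\,p_n/\omega_n\to\infty$, then
\[
\frac{\sqrt n(\hat\Delta_n-\Delta_n)}{\nu_n}\cd N(0,1),\qquad\text{where}\quad \nu_n^2=\nu^2(Q_n)+\frac{E[I_n(m_n)]}{4p_n^2}.
\]
\end{theorem}

Because $Q_n$ and $\rho_n$ are arbitrary sequences, the convergence is uniform over any class on which the assumptions hold uniformly. The condition on the first stage holds whenever $np_n^2\to\infty$, since $\omega_n$ is bounded. If there are no always takers, then $\omega_n^2\le p_n$, and $np_n\to\infty$ suffices.

The second sum in \eqref{eq:dec} is approximately normal given the units, but its conditional variance involves $I_n(m_n)$. Earlier results make this random variable negligible by assuming close matches. We show instead that it is nearly constant. The following inequality is the main technical result of the paper.

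\begin{theorem}\label{t:conc}
There is an absolute constant $C$ such that, under Assumption \ref{a:G}, for all $n$, $Q_n$, $\rho_n$, $\varepsilon_n$, and every measurable $h$ with values in $[0,1]$,
\[
\var\Big[\frac1n\sum_{j\le n}h(Z_{\pi(2j-1)},Z_{\pi(2j)})\Big]\le Cn^{-1/100}.
\]
\end{theorem}

The pairs themselves are not stable. If all units prefer the same partners, deleting the most popular unit passes a different partner to each chooser in turn. The proof shows that the effects of such changes largely cancel. We have made no attempt to optimize the exponent.

For a fixed distribution the excess variance disappears.

\begin{corollary}\label{c:fixed}
Let $Q_n=Q$ satisfy Assumption \ref{a:Q}(a), $E[Y_i(d)^2]<\infty$ for $d\in\{0,1\}$, and $\nu^2(Q)>0$. Let $X_i$ take values in a separable metric space with metric $\rho$, and let Assumption \ref{a:A} hold. If
\begin{equation}\label{eq:close}
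\frac1n\sum_{j\le n}\min\{1,\rho(X_{\pi(2j-1)},X_{\pi(2j)})\}\cp0,
\end{equation}
then $\sqrt n(\hat\Delta_n-\Delta_n)\cd N(0,\nu^2(Q))$. Assumption \ref{a:G} with $\rho_n=\rho$ implies \eqref{eq:close}.
\end{corollary}

This contains Theorem 3.1 of \citet{bgst}. For Euclidean covariates, its first assertion is essentially known from \citet{cyt24}.

\subsection{Other Pairing Rules}

Concentration of the imbalance is exactly what a theorem without smoothness requires.

\begin{theorem}\label{t:iff}
Fix a sequence of covariate distributions and pairing rules satisfying Assumption \ref{a:A}. The conclusions of Theorem \ref{t:main} hold for every sequence $Q_n$ that has these covariate distributions and satisfies Assumption \ref{a:Q} if and only if
\begin{equation}\label{eq:stab}
\sup_f\var[I_n(f)]\to0,
\end{equation}
where the supremum is over measurable $f$ with values in $[0,1]$. If \eqref{eq:stab} fails, there is such a sequence, with bounded outcomes and perfect compliance, for which $\sqrt n(\hat\Delta_n-\Delta_n)$ has a non-normal limit along a subsequence.
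\end{theorem}

\begin{theorem}\label{t:opt}
There are covariate distributions on Euclidean spaces of growing dimension for which \eqref{eq:stab} fails under each of the following rules: minimizing the sum of the distances within pairs, minimizing the sum of their squares, and repeatedly pairing the two closest unpaired units.
\end{theorem}

These rules are invariant to scale, and the distributions in the proof have finite support. The example can therefore be rescaled so that all distances tend to zero, or, alternatively, so that $m_n$ has Lipschitz constant one. Neither closeness nor smoothness alone yields a uniform theorem for optimal matching.

\subsection{Variance Estimation}\label{sec:var}

By \eqref{eq:dec}, $\sigma_n^2$ is the expected average squared difference in $Y_i-\Delta_nD_i$ that the pairs would show if their two members were assigned \emph{independently}. The actual pairs never show this, but flagged pairs almost always do.

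Let $F_{ij}$ indicate that $\{i,j\}$ was flagged in the experiment. Run the algorithm again on the same covariates, with fresh flags and fresh draws, and call the resulting set of pairs $\mathcal M'$. Define
\[
\hat\sigma_n^2(\delta)=\frac1{n\varepsilon_n}\sum_{\{i,j\}\in\mathcal M'}F_{ij}\big((Y_i-\delta D_i)-(Y_j-\delta D_j)\big)^2 .
\]

\begin{theorem}\label{t:var}
Suppose Assumptions \ref{a:Q}--\ref{a:G} hold and $n\varepsilon_n/\log n\to\infty$. Then $\hat\sigma_n(\Delta_n)/\sigma_n\cp1$. If in addition $\sqrt n\,p_n/\omega_n\to\infty$, then $\hat\sigma_n(\hat\Delta_n)/(|\hat\phi_n|\nu_n)\cp1$.
\end{theorem}

Theorems \ref{t:main} and \ref{t:var} immediately give the following, where $z$ is the $1-\alpha/2$ quantile of $N(0,1)$.

\begin{corollary}\label{c:ar}
Suppose Assumptions \ref{a:Q}--\ref{a:G} hold and $n\varepsilon_n/\log n\to\infty$. Then, whatever the sequence $p_n>0$, the set
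\[
\{\delta: n\hat\Gamma_n(\delta)^2\le z^2\hat\sigma_n^2(\delta)\}
\]
covers $\Delta_n$ with probability tending to $1-\alpha$. If $\sqrt n\,p_n/\omega_n\to\infty$, so does the interval $\hat\Delta_n\pm z\hat\sigma_n(\hat\Delta_n)/(\sqrt n|\hat\phi_n|)$.
\end{corollary}

\section{Recommendations for Empirical Practice}\label{sec:recs}

When matches are unlikely to be close, our results favor nearest available matching in random order, with the flags recorded and the confidence set of Corollary \ref{c:ar}. That set solves a quadratic inequality in $\delta$. The dissimilarity should be fixed in advance or estimated from separate data. By Corollary \ref{c:fixed}, matching in this way on a metric sacrifices no efficiency at a fixed distribution.

Three questions remain open. The exponent in Theorem \ref{t:conc} is very small and we do not know the optimal one, so our results say little about accuracy in samples of moderate size. We have no variance estimator of the same generality when $\varepsilon_n=0$, although Theorem \ref{t:main} covers that case. Finally, we do not know whether optimal matching satisfies \eqref{eq:stab} in a fixed dimension.

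\begin{thebibliography}{99}
\bibitem[Anderson and Rubin(1949)]{ar} Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Ann. Math. Statist.} 20.
\bibitem[Bai et al.(2023a)]{bgst} Bai, Y., Guo, H., Shaikh, A. M. and Tabord-Meehan, M. (2023a). Inference in experiments with matched pairs and imperfect compliance. arXiv:2307.13094.
\bibitem[Bai et al.(2026)]{bhrst} Bai, Y., Huang, X., Romano, J. P., Shaikh, A. M. and Tabord-Meehan, M. (2026). Graph-Laplacian variance estimators for finely stratified experiments. arXiv:2608.10177.
\bibitem[Bai et al.(2023b)]{blst} Bai, Y., Liu, J., Shaikh, A. M. and Tabord-Meehan, M. (2023b). On the efficiency of highly stratified experiments. arXiv:2307.15181.
\bibitem[Bai et al.(2022)]{brs} Bai, Y., Romano, J. P. and Shaikh, A. M. (2022). Inference in experiments with matched pairs. \emph{J. Amer. Statist. Assoc.} 117.
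\bibitem[Balkanski et al.(2022)]{bfp} Balkanski, E., Faenza, Y. and P\'erivier, N. (2022). The power of greedy for online minimum cost matching on the line. arXiv:2210.03166.
\bibitem[Chazelle(2010)]{chazelle} Chazelle, B. (2010). The total $s$-energy of a multiagent system. arXiv:1004.1447.
\bibitem[Cytrynbaum(2021)]{cyt21} Cytrynbaum, M. (2021). Fine stratification of survey experiments. arXiv:2111.08157.
\bibitem[Cytrynbaum(2024)]{cyt24} Cytrynbaum, M. (2024). Finely stratified rerandomization designs. arXiv:2407.03279.
\bibitem[Cytrynbaum(2026)]{cyt26} Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.
\bibitem[Greevy et al.(2004)]{greevy} Greevy, R., Lu, B., Silber, J. H. and Rosenbaum, P. (2004). Optimal multivariate matching before randomization. \emph{Biostatistics} 5.
\bibitem[Gupta and Lewi(2012)]{gl} Gupta, A. and Lewi, K. (2012). The online metric matching problem for doubling metrics. \emph{Proc. ICALP}.
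\bibitem[Holley and Liggett(1975)]{hl} Holley, R. A. and Liggett, T. M. (1975). Ergodic theorems for weakly interacting infinite systems and the voter model. \emph{Ann. Probab.} 3.
\bibitem[Imbens and Angrist(1994)]{ia} Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62.
\bibitem[Moore(2012)]{moore} Moore, R. T. (2012). Multivariate continuous blocking to improve political science experiments. \emph{Political Analysis} 20.
\bibitem[Morris and Peres(2005)]{mp} Morris, B. and Peres, Y. (2005). Evolving sets, mixing and heat kernel bounds. \emph{Probab. Theory Related Fields} 133.
\bibitem[Rubin(1973)]{rubin} Rubin, D. B. (1973). Matching to remove bias in observational studies. \emph{Biometrics} 29.
\bibitem[Sch\"utzenberger(1972)]{schutz} Sch\"utzenberger, M.-P. (1972). Promotion des morphismes d'ensembles ordonn\'es. \emph{Discrete Math.} 2.
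\bibitem[Vijaykumar(2021)]{vijay} Vijaykumar, S. (2021). Stability and efficiency of random serial dictatorship. arXiv:2110.07024.
\end{thebibliography}

\appendix

\section{Proofs of Main Results}

Theorem \ref{t:conc} is proved in Appendix \ref{app:conc}, independently of this appendix. We often use that $I_n(f)^{1/2}$ is a seminorm in $f$ and that $E[I_n(f)]\le4E[f(X_i)^2]$. Two auxiliary lemmas appear in Section \ref{app:aux}.

\subsection{Proof of Theorem \ref{t:main}}

Theorem \ref{t:conc} gives \eqref{eq:stab}. The variables $m_n(X_i)^2/\sigma_n^2$ are uniformly integrable, by Assumption \ref{a:Q}(b) and Jensen's inequality. Truncating $m_n/\sigma_n$ at a large fixed level therefore changes its imbalance by an amount that is uniformly small in $L^1$. Applying \eqref{eq:stab} to the truncated function, rescaled to $[0,1]$, yields
\begin{equation}\label{eq:L1}
E\big|I_n(m_n)-E[I_n(m_n)]\big|=o(\sigma_n^2).
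\end{equation}
Now apply Lemma \ref{lem:clt}. \qed

\subsection{Proof of Corollary \ref{c:fixed}}

By \eqref{eq:close}, $E[I_n(f)]\to0$ for every bounded Lipschitz $f$. Such functions are dense in $L^2$, and $m_n=m$ is fixed, so $E[I_n(m)]\to0$. This gives \eqref{eq:L1} and $\nu_n\to\nu(Q)$. The first assertion follows from Lemma \ref{lem:clt}.

For the second, fix $\eta>0$ and choose finitely many sets of diameter at most $\eta$ whose union has probability at least $1-\eta$. Consider the choosers in one such set whose partners are farther away than $\eta$. When the earlier of two such choosers was drawn, the later one was available, so the two must form a flagged pair. By Lemma \ref{lem:clique}, their expected number is $O(\log n)$. The expectation of the left side of \eqref{eq:close} is thus at most $3\eta+o(1)$. \qed

\subsection{Proof of Theorem \ref{t:iff}}

The proof of Theorem \ref{t:main} used Assumption \ref{a:G} only through \eqref{eq:stab}, so \eqref{eq:stab} is sufficient.

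If it fails, there are $f_n$ and a subsequence along which $I_n(f_n)$ converges in distribution to a nonconstant $I\in[0,1]$. Let $D_i(a)=a$ and $Y_i(0)=Y_i(1)=f_n(X_i)+\eta_i$, where the $\eta_i$ are independent random signs. Then $\tau_i=0$ and $\sigma_n^2=2+E[I_n(f_n)]$, so Assumption \ref{a:Q} holds. By Lemma \ref{lem:clt}, $\sqrt n\hat\Delta_n$ converges along the subsequence to $(2+I)^{1/2}$ times an independent standard normal. This limit has kurtosis greater than three. \qed

\subsection{Proof of Theorem \ref{t:opt}}

Let $K=2\lfloor\eta\sqrt n\rfloor$ for a small constant $\eta>0$. Give each unit a type $k\in\{1,\dots,K\}$, with probability $1/(2K-1)$ for $k=1$ and $2/(2K-1)$ otherwise. Give it also an independent label, uniform on $\{1,\dots,n^3\}$. With probability tending to one, all labels differ.

For two distinct type--label combinations, set $c=k/(2nK)$ if the types are $k$ and $k+1$, set $c=1/(2n)$ if both types are $K$, and set $c=1$ otherwise. Call the first two cases \emph{cheap}. For large $B$, the numbers $B+c$ are the distances between points of a Euclidean space, since after division by $B$ they are a small perturbation of the edge lengths of a regular simplex. These points are the covariates.

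Let $N_k$ count the units of type $k$, and put $x_0=0$ and $x_k=N_k-x_{k-1}$. Then $E[x_k]=2n/(2K-1)$ for all $k\ge1$. List the odd types before the even ones. Then $x_k$ is, up to sign, the difference of the counts of two intervals of types. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\max_k|x_k-E[x_k]|=O_P(\sqrt n)$, uniformly in $\eta$. For small $\eta$ and large $n$, therefore, with probability at least $0.9$ all labels differ and all $x_k$ are nonnegative.

On this event there is a pairing with only cheap pairs. Every such pairing has exactly $x_k$ pairs of types $k,k+1$ for each $k<K$, and pairs the remaining $x_K$ units among themselves. Its values of $c$ sum to at most $1/2$, so both optimal rules use only cheap pairs. The closest-pair rule produces the same counts, for $k=1,2,\dots$ in turn.

Let $f\in\{0,1\}$ be a function of the type that changes between $k$ and $k+1$ exactly when $k$ is odd. On the same event,
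\[
I_n(f)=\frac1n\sum_{k\text{ odd}}x_k=\frac1n\sum_{l\le K}v_lN_l,\qquad v_l=(-1)^{l-1}\#\{k\text{ odd}:l\le k<K\}.
\]
The right side is $1/n$ times a sum of $2n$ i.i.d.\ terms that are bounded by $K$ and have variance of order $K^2$. It is asymptotically normal, with standard deviation bounded away from zero. It equals $I_n(f)$ with probability at least $0.9$, so $\var[I_n(f)]$ is bounded away from zero. \qed

\subsection{Proof of Theorem \ref{t:var}}

Let $W_i(0),W_i(1)$ be functions of $Z_i$, with sum $L_i^W$ and difference $\tau_i^W$. Let $\|W\|_n^2$ denote the estimator $\hat\sigma_n^2(\delta)$ with $W_i(A_i)$ in place of $Y_i-\delta D_i$. Put
\[
q_{ij}=\tfrac14\big\{(L_i^W-L_j^W)^2+(\tau_i^W)^2+(\tau_j^W)^2\big\},\qquad v_n(W)=E\Big[\frac1n\sum_{\mathcal M'}q_{ij}\Big].
\]
Both $\|\cdot\|_n$ and $v_n^{1/2}$ are seminorms. Given everything but the treatment coins, the mean of $(W_i(A_i)-W_j(A_j))^2$ is $q_{ij}$ if $\{i,j\}$ is not an actual pair, and is at most $2q_{ij}$ if it is. The flags $F_{ij}$ are independent of the units and of $\mathcal M'$. Hence
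\begin{equation}\label{eq:semi}
E[\|W\|_n^2]\le2v_n(W)\le4E[W_i(0)^2+W_i(1)^2].
\end{equation}

Suppose first that $W$ is bounded by a constant. Each coin enters at most two terms of $\|W\|_n^2$. By the Efron--Stein inequality, averaging over the coins causes a mean squared error of order $1/(n\varepsilon_n)$. The choosers of flagged actual pairs are pairwise flagged, so their expected number is $O(\log n)$ by Lemma \ref{lem:clique}. Thus
\[
\|W\|_n^2=\frac1{n\varepsilon_n}\sum_{\mathcal M'}F_{ij}q_{ij}+o_P(1)=\frac1n\sum_{\mathcal M'}q_{ij}+o_P(1)=v_n(W)+o_P(1).
\]
The second equality is Chebyshev's inequality for the flags, and the third is Theorem \ref{t:conc}.

By \eqref{eq:semi}, truncation and uniform integrability, the conclusion extends to $W=(Y^*-\mu_n)/\sigma_n$. For this $W$, \eqref{eq:dec} gives $v_n(W)=1$, which proves the first assertion.

For the second, $v_n(D)=\omega_n^2+p_n^2/2$. Therefore
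\[
|\hat\sigma_n(\hat\Delta_n)-\hat\sigma_n(\Delta_n)|\le|\hat\Delta_n-\Delta_n|\,\|D\|_n=O_P\Big(\frac{\sigma_n(\omega_n+p_n)}{\sqrt n\,p_n}\Big)=o_P(\sigma_n),
\]
and $\hat\phi_n/p_n\cp1$. \qed

\subsection{Auxiliary Results}\label{app:aux}

\begin{lemma}\label{lem:clt}
Suppose Assumptions \ref{a:Q}--\ref{a:A} hold. Put $T_n=\sqrt n\hat\Gamma_n(\Delta_n)/\sigma_n$, $G_n=\sum_i\tau_i/(2\sqrt n\sigma_n)$, and $V_n=\{2E[\var[L_i|X_i]]+I_n(m_n)\}/(4\sigma_n^2)$. For every real $u$,
\[
E[e^{iuT_n}]-E[e^{iuG_n-u^2V_n/2}]\to0 .
\]
If \eqref{eq:L1} holds, then so do the conclusions of Theorem \ref{t:main}.
\end{lemma}

\begin{proof}
Normalize $\sigma_n=1$ and put $c_j=(L_{\pi(2j-1)}-L_{\pi(2j)})/(2\sqrt n)$. Given the units and the pairs, the second sum in \eqref{eq:dec} has characteristic function $\prod_j\cos(uc_j)$. This differs from $\exp(-u^2\sum_jc_j^2/2)$ by at most a constant, depending on $u$, times $\sum_j\min\{c_j^4,c_j^2\}$. The mean of that sum is at most $2E[\min\{L_i^4/n,L_i^2\}]\to0$.

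Next, $E|\sum_jc_j^2-V_n|\to0$. For bounded $L_i$, condition on the covariates and the pairs. Then $\sum_jc_j^2$ has variance $O(1/n)$ and mean $\frac14I_n(m_n)+\frac1{4n}\sum_i\var[L_i|X_i]$, and the law of large numbers applies to the last sum. The general case follows by truncation. This proves the display.

Under \eqref{eq:L1}, $V_n$ may be replaced by its mean. Lindeberg's theorem for $G_n$ and \eqref{eq:var} then give $T_n\cd N(0,1)$. Finally, $E[\hat\phi_n]=p_n$, so $\hat\phi_n/p_n\cp1$ when $\sqrt n\,p_n/\omega_n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:clique}
The largest set of pairwise flagged units has expected size $O(\log n)$.
\end{lemma}

\begin{proof}
There is such a set of size $k$ with probability at most $(2n)^k2^{-k(k-1)/2}$.
\end{proof}

\section{Proof of Theorem \ref{t:conc}}\label{app:conc}

Notation in this appendix is local. Constants $C$, and those in $O(\cdot)$, are absolute. We may assume that $n$ exceeds an absolute constant. Put
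\[
N=2n,\quad U=\{1,\dots,N\},\quad \lambda=\lfloor N^{1/48}\rfloor,\quad \ell=\lambda^{25},\quad w=\lambda^{47},\quad J=w/\ell=\lambda^{22}.
\]
Until Section \ref{app:end}, the data and the flags are fixed, so each unit has a strict ranking of the others. For $P\subseteq U$, let $b(a,P)$ be the member of $P\setminus\{a\}$ that $a$ ranks highest, or $\varnothing$ if there is none. We say that $a$ \emph{points to} $b(a,P)$. Write $h(a,z)=h(Z_a,Z_z)$ and $h(a,\varnothing)=0$. We write $P-a$ for $P\setminus\{a\}$.

The algorithm can be driven by i.i.d.\ uniform draws from $U$. Its \emph{state} $R$ is the set of unpaired units. A draw $c\in R$ earns the reward $h(c,b(c,R))$ and removes $c$ and $b(c,R)$. Other draws do nothing.

We approximate $w$ consecutive draws by a process that updates the state only every $\ell$ draws. The goal is to show that deleting one unit changes the expected reward of that process by much less than $w/\sqrt N\asymp\lambda^{23}$.

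\subsection{Blocks and Tokens}

A \emph{block} starts from an \emph{active set} $\mathcal A$ and a \emph{pool} $P_0\subseteq\mathcal A$, and uses draws $c_1,\dots,c_\ell$. If $c_t\in\mathcal A$, it \emph{picks} $z_t=b(c_t,P_{t-1})$ and earns $h(c_t,z_t)$. Otherwise $z_t=\varnothing$. In both cases $P_t=P_{t-1}-z_t$. The block ends in the state $P_\ell\setminus\{c_1,\dots,c_\ell\}$. Thus the active set is frozen during a block, and drawn units leave the pool only at its end, unless they are picked.

At step $t$, the \emph{cell} of $z\in P_{t-1}$ is the set of active units that point to $z$. Let $G_t$ be the cell of $z_t$, taken to be empty if $z_t=\varnothing$.

Let $W_j(R)$ be the expected reward from $j$ blocks started at $R$, each of which takes the current state as both its pool and its active set. Define
\[
\Lambda=\max_{j\le J,\,R,\,e}|W_j(R)-W_j(R-e)|,\qquad \Lambda^*=\Lambda+4+\sqrt{\ell\log N}.
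\]

To follow a deletion we use a \emph{token} $u_0$. This is a unit, or a fictitious unit with a ranking and zero rewards. There is a \emph{collision} at step $t$ if $z_t\neq\varnothing$ and $z_t=b(u_{t-1},P_{t-1})$. The token then becomes $u_t=c_t$, and the \emph{payoff} is $h(u_{t-1},z_t)-h(c_t,z_t)$. Otherwise $u_t=u_{t-1}$ and the payoff is zero.

Put $e_t=b(u_t,P_t)$. By induction, the block with the same draws and active set, but started from the pool $P_0-e_0$, has pool $P_t-e_t$ after $t$ steps. Moreover,
\begin{equation}\label{eq:tok}
h(u_0,e_0)+(\text{reward from }P_0-e_0)-(\text{reward from }P_0)=(\text{sum of payoffs})+h(u_\ell,e_\ell).
\end{equation}
If $e_\ell$ was drawn during the block, the two blocks end in the same state, and we say that the token is \emph{killed}.

\begin{lemma}\label{lem:block}
Multiply the payoff at step $t$ by $\omega(|G_t|)$, where $\omega$ has values in $[0,1]$ and vanishes above $2g$. For any pool, active set and token, the expected sum of these payoffs over at most $\ell$ steps has absolute value at most $1+\sqrt{g\ell\log N/N}$.
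\end{lemma}

\begin{proof}
Condition on $z_1,z_2,\dots$. The draws are then independent, $c_t$ is uniform on $G_t$ when $z_t\ne\varnothing$, and the time of the first collision is determined. That collision contributes at most one.

From then on, the conditional distribution $f_t$ of the token is obtained from $f_{t-1}$ by replacing its values on $G_t$ with their average. The conditional mean of the unweighted payoff is $\sum_{u\in G_t}h(u,z_t)(f_{t-1}(u)-f_t(u))$. This is at most $d_t/2$ in absolute value, where $d_t=\|f_t-f_{t-1}\|_1$.

Let $\alpha_t=\sum_{u\in G_t}f_{t-1}(u)$. By Pinsker's inequality, step $t$ raises the entropy of $f$ by at least $d_t^2/(2\alpha_t)$. Hence $\sum_td_t^2/\alpha_t\le2\log N$, with the convention $0/0=0$. Given $z_1,\dots,z_{t-1}$, which determine $f_{t-1}$, a cell $G$ equals $G_t$ with probability $|G|/N$. So $E[\alpha_t1\{|G_t|\le2g\}]\le2g/N$. The Cauchy--Schwarz inequality completes the proof.
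\end{proof}

For $g=1,2,4,\dots$ with $g\le2N$, let $\omega_g$ equal one at $g$, vanish outside $(g/2,2g)$, and be linear in between. These functions sum to one on $[1,N]$, and $\omega_g$ is $(2/g)$-Lipschitz. Put
\[
y=y_g=8+\sqrt{g\ell\log N/N}.
\]

The \emph{token chain} has states $(R,a)$ with $a\in R$. One transition runs a block with active set $R$, pool $R-a$ and token $a$. If the token is killed, the chain stops. Otherwise it moves to $(R'\cup\{u_\ell\},u_\ell)$, where $R'$ is the state in which the block ends. Let $X_j(R,a)$ be the expected sum of the $\omega_g$-weighted payoffs over $j$ transitions, and let $\Lambda_g=\max_{j\le J,R,a}|X_j(R,a)|$.

\begin{lemma}\label{lem:cmp}
(a) The expected reward from $w$ draws of the algorithm started at $R$ is $W_J(R)+O(w\ell\Lambda^*/N)$.

(b) $\Lambda\le4+\sqrt{\ell\log N}+\sum_g\Lambda_g+Cw\Lambda^*/N$.
\end{lemma}

\begin{proof}
Consider the expected remaining reward at any point of a block that is followed by fewer than $J$ further blocks. We make two observations.

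(i) Deleting a unit from the pool changes it by at most $\Lambda^*-1$. To see this, use a fictitious token pointing to that unit, \eqref{eq:tok}, and Lemma \ref{lem:block} with $\omega=1$ on $[1,N]$.

(ii) Deactivating a unit that is not in the pool changes it by at most $\ell\Lambda^*/N$. To see this, deactivate the unit one step at a time, starting from the last. It is drawn at a given step with probability $1/N$, and (i) then applies.

For (a), compare a block of $t\le\ell$ steps from $R$ with one draw of the algorithm followed by a block of $t-1$ steps. If the first draw is $c\in R$ and $z=b(c,R)$, the first process keeps $c$ in the pool until the end of the block and keeps $c,z$ active.

Keeping $c$ in the pool matters only if $c$ is later picked, and then costs at most $\Lambda^*$ by (i). Compare the runs from the pools $R-z$ and $R$ with active set $R$. The first picks at most one unit that the second does not, and does so only if the second picks $z$. Summing over $c$, grouped by $z=b(c,R)$, gives
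\[
\sum_{c\in R}P\{c\text{ is picked from the pool }R-b(c,R)\}\le2\ell .
\]
Together with (ii), this shows that the two processes differ in expected reward by at most $4\ell\Lambda^*/N$. Telescoping over the $w$ draws proves (a).

For (b), let $u\notin R$ be a token and $e=b(u,R)$. Put $\Xi_j(R,u)=h(u,e)+W_j(R-e)-W_j(R)$. Give the first blocks of both processes the active set $R\cup\{u\}$, or $R$ if $u$ is fictitious. By (ii), this changes $\Xi_j$ by at most $3\ell\Lambda^*/N$. By \eqref{eq:tok}, the result is the expectation of the payoffs in the block plus a continuation value. That value is $h(u_\ell,e_\ell)\in[0,1]$ if the token is killed, and $\Xi_{j-1}(R',u_\ell)$ otherwise.

Start from a fictitious token pointing to $e$ and iterate. The block containing the first collision contributes at most $2+\sqrt{\ell\log N}$, by Lemma \ref{lem:block}. The later blocks follow the token chain and contribute at most $\sum_g\Lambda_g$.
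\end{proof}

\subsection{Sets of Tokens}

Fix $g$. For $S\subseteq R$, put $Y_j(R,S)=\sum_{a\in S}X_j(R,a)$. Run a block with active set $R$, some pool $P_0\subseteq R$, and uniform draws $r_1,\dots,r_\ell$. Along it, define $S_0=S$ and
\begin{equation}\label{eq:voter}
S_t=S_{t-1}\cup G_t\ \text{ if }r_t\in S_{t-1},\qquad S_t=S_{t-1}\setminus G_t\ \text{ otherwise}.
\end{equation}
For a cell $G$ at step $t$, let $z_G$ be the unit to which it points and let $x_G=|G\cap S_{t-1}|$. The size $M_t=|S_t|$ is a martingale; indeed its increment has mean zero given that $G_t=G$. The conditional variance of the increment is
\[
V_t=\frac1N\sum_G|G|\,x_G(|G|-x_G).
\]
For a function $f$ on $U$, define
\[
\theta_t(f)=\frac1N\sum_G\omega_g(|G|)\sum_{u,c\in G}f(u)\{h(u,z_G)-h(c,z_G)\}.
\]
When $f=1_{S_{t-1}}$, the terms with both $u$ and $c$ in $S_{t-1}$ cancel, so
\begin{equation}\label{eq:theta}
|\theta_t(1_{S_{t-1}})|\le\frac1N\sum_G\omega_g(|G|)\,x_G(|G|-x_G).
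\end{equation}
Finally, put
\begin{gather*}
\Theta=\sum_{t\le\ell}E[\theta_t(1_{S_{t-1}})],\qquad R^\circ=R\setminus\{z_1,r_1,\dots,z_\ell,r_\ell\},\\
S^\circ=\{u\in S_\ell\cap R^\circ:b(u,P_\ell)\notin\{r_1,\dots,r_\ell\}\}.
\end{gather*}

\begin{lemma}\label{lem:rec}
(a) Take $P_0=R$. There are a random set $S'\subseteq S^\circ$ and a random integer $\kappa$ such that $|S^\circ\setminus S'|\le\kappa$, $|S'|+\kappa\le M_\ell$, $E[\kappa]\le4\ell$, and
\[
\big|Y_j(R,S)-\Theta-E[Y_{j-1}(R^\circ,S')]\big|\le C\ell y+E[\kappa]\max|X_{j-1}| .
\]
(b) If $S=\{a\}$ and $P_0=R-a$, the same holds without the term $C\ell y$ and with $\kappa\le2\ell$ surely.
\end{lemma}

\begin{proof}
Start a token at $a\in R$ and run the block from the pool $P_0$ with draws $c_t$. Define $r_t=u_{t-1}$ if there is a collision at step $t$, and $r_t=c_t$ otherwise. The draws $r$ pick the same units as the draws $c$.

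The map $(a,c_1,\dots,c_t)\mapsto(r_1,\dots,r_t,u_t)$ is a bijection from $R\times U^t$ to $U^t\times R$. It can be undone step by step, because step $t$ is a collision if and only if $u_t\in G_t$. By induction, it maps $S\times U^t$ onto $\{(r,u):u\in S_t(r)\}$. So summing over $a\in S$ and averaging over $c$ is the same as averaging over uniform $r$ and summing over $u\in S_t$. In particular, $\Theta$ is the sum over $a\in S$ of the expected weighted payoffs. Also,
\begin{equation}\label{eq:multi}
\{a,c_1,\dots,c_\ell\}=\{r_1,\dots,r_\ell,u_\ell\}.
\end{equation}

In (b), this block is a transition of the token chain. By \eqref{eq:multi}, if $u_\ell\in R^\circ$, the chain moves to $(R^\circ,u_\ell)$ when $u_\ell\in S^\circ$ and stops otherwise. Take $S'=S^\circ$ and $\kappa=|S_\ell\setminus R^\circ|\le2\ell$.

In (a), call $(a,c)$ \emph{clean} if $a$ is not picked, the token never points to $a$, and $u_\ell\in R^\circ$. In that case the block with pool $R-a$ has the same picks and collisions, so the chain behaves as in (b). Let $S'$ consist of the $u\in S^\circ$ whose preimages are clean, and let $\kappa$ count the $u\in S_\ell$ whose preimages are not.

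For given draws $c$, at most $\ell$ units are picked. If the token points to $a$ and $a$ is never picked, then $a=b(c_t,P_\ell)$ for some $t$, which allows at most $\ell$ further values of $a$. For given $r$, at most $2\ell$ units of $R$ lie outside $R^\circ$. Hence $E[\kappa]\le4\ell$.

It remains to compare the payoffs under the pools $R$ and $R-a$. The first time that $a$ is picked or the token points to $a$ is a stopping time. The probabilities that it occurs sum over $a$ to at most $2\ell$. From that time on, the conditional expected payoff is $O(y)$ in each run, by Lemma \ref{lem:block}.

Before that time, only the weights differ. If $G$ is the token's cell and $G^a$ is the cell of $a$, both for the pool that contains $a$, the expected difference at one step is at most
\[
\frac{|G|}N\cdot\frac2g|G^a|\,1\{|G|\le2g\}\le\frac{4|G^a|}N .
\]
This is four times the conditional probability that $a$ is picked at that step. Summed over steps and over $a$, it contributes at most $4\ell$.
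\end{proof}

The next lemma treats the critical cell sizes. It is useful when $S$ is large.

\begin{lemma}\label{lem:large}
If $\lambda^{24.5}\le g\le\lambda^{26}$, then $|Y_j(R,S)|\le C_0w(\Lambda_g+\lambda^{22.5})$ for all $j\le J$ and $S\subseteq R$, where $C_0\geq1$ is an absolute constant.
\end{lemma}

\begin{proof}
Run $j$ blocks from $R$, as in the definition of $W_j$. Run \eqref{eq:voter} along them, replacing $S_\ell$ by $S^\circ$ at the end of each block, and number the steps consecutively. Iterating Lemma \ref{lem:rec}(a) gives
\begin{equation}\label{eq:iter}
Y_j(R,S)=\sum_{t\le j\ell}E[\theta_t(1_{S_{t-1}})]+O(w(y+\Lambda_g)).
\end{equation}
The size of the set lies in $[0,N]$. It is a martingale apart from the decreases at the ends of blocks, whose expected total is therefore at most $N$. Considering its square, we obtain
\begin{equation}\label{eq:qv}
\sum_tE[V_t]\le3N^2 .
\end{equation}
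Put $\ell'=\lambda^{29}$, $g'=\lambda^{34}$ and $v=1+2g\ell'/N=O(\lambda^7)$. Divide the steps into at most $w/\ell'$ \emph{stages}, each consisting of whole blocks and at most $\ell'$ steps.

\emph{Step 1: averaging.} Rule \eqref{eq:voter} replaces the values of $f=1_S$ on $G_t$ by $f(r_t)$. Suppose that throughout a stage we replaced them by their average instead, and at the ends of blocks set $f$ to zero on the units excluded in the definition of $S^\circ$. Then $\|f\|_2^2$ starts at no more than $N$, and each averaging reduces it by $\|f_t-f_{t-1}\|_2^2$. Also,
\[
|\theta_t(f_{t-1})|\le E\big[1\{|G_t|\le2g\}\|f_t-f_{t-1}\|_1\mid\text{past}\big]\le\sqrt{2g}\,E\big[\|f_t-f_{t-1}\|_2\mid\text{past}\big].
\]
The stage would thus contribute at most $\sqrt{2g\ell'N}$ to \eqref{eq:iter}.

\emph{Step 2: changing one step.} Switch from \eqref{eq:voter} to averaging one step at a time, beginning at the end of the stage. Condition on the history before step $s$. For $c$ in a cell $G$, let $\Gamma(G,c)$ be the expected sum of the later terms $\theta_t(f_{t-1})$ in the stage, when $r_s=c$, $f_s=1_G$, and all later steps average. By linearity, switching step $s$ causes the error
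\begin{equation}\label{eq:err}
\frac1N\sum_G\frac1{|G|}\sum_{c\in G\cap S_{s-1}}\ \sum_{c'\in G\setminus S_{s-1}}\{\Gamma(G,c)-\Gamma(G,c')\}.
\end{equation}
We may view $\Gamma(G,c)$ as the expected total cost of particles started at each $u\in G$. A particle at $u$ incurs the cost $\theta_t(1_{\{u\}})$, which is at most $2g/N$ in absolute value. It jumps to a uniform member of $G_t$ if $u\in G_t$. It dies at the end of a block if $u$ has been drawn or picked in that block, or if $u$ points to a drawn unit.

In particular, $|\Gamma(G,c)|\le v|G|$. The cells with $|G|\ge g'$ therefore contribute at most $2vV_s/g'$ to \eqref{eq:err}. By \eqref{eq:qv}, their expected total over all stages is at most $6vN^2/g'$.

\emph{Step 3: smaller cells.} Say that a unit is \emph{touched} when it is drawn or picked. Couple the runs with $r_s=c$ and $r_s=c'$ by using the same later draws, and start a particle at $u$ in both. The runs agree to the end of the current block. After that they differ only in the presence of $c'$ in the first run and of $c$ in the second, until $c'$ is touched in the first or $c$ in the second.

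Let $q_u(c\mid c')$ be the probability, given $r_s=c'$, that one of the following occurs in the rest of the stage: $c$ is touched; the particle points to $c$; or the particle is at $c$ at the end of the current block. Until one of these events occurs, or its counterpart in the other run, particles at the same position point to the same unit and die together.

During that time, let $d_t$ count the units whose draw at step $t$ would cause one of the two touches. The cells of the two particles differ by at most $d_t$ units. Their costs therefore differ by $O(d_t/N)$. Under a maximal coupling of their jumps, they separate with conditional probability $O(d_t/N)$. Since $d_t/N$ is the conditional probability of a touch, the expected sum of these terms is $O(q_u(c\mid c')+q_u(c'\mid c))$. It follows that
\[
|\Gamma(G,c)-\Gamma(G,c')|\le Cv\sum_{u\in G}\{q_u(c\mid c')+q_u(c'\mid c)\}.
\]
Let $\mathcal T$ be the set of units touched during the stage, so that $|\mathcal T|\le2\ell'$. Every unit to which a particle points, except the last, is picked. Hence $\sum_{c\in G}q_u(c\mid c')\le2+E[|\mathcal T\cap G|\mid r_s=c']$. The cells with $|G|<g'$ thus contribute at most
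\[
Cv\,E\big[2+|\mathcal T\cap G_s|\,1\{|G_s|<g'\}\big]
\]
to the expected absolute value of \eqref{eq:err}.

Let $n(c)$ count the steps of the stage with $c\in G_s$ and $|G_s|<g'$. Each step is counted with conditional probability at most $g'/N$. So $E[e^{n(c)}]\le e^{2g'\ell'/N}$, and $E[\max_cn(c)]\le\log N+2g'\ell'/N$. The total error from these cells in one stage is therefore $O(v\ell'(\log N+g'\ell'/N))$.

Collecting the terms gives
\[
\frac{|Y_j(R,S)|}{w}\le C\Big(\Lambda_g+y+\sqrt{\frac{gN}{\ell'}}+\frac{vN^2}{g'w}+v\log N+\frac{vg'\ell'}N\Big).
\]
The square root is $O(\lambda^{22.5})$. The other terms, apart from $\Lambda_g$, are $O(\lambda^{22})$.
\end{proof}

\subsection{A Single Token}

By \eqref{eq:theta}, a set of tokens can earn a large payoff only while its size fluctuates. We use this to pass from large sets to single tokens.

\begin{lemma}\label{lem:single}
For every $g$, $\Lambda_g\le C\lambda^{22.75}\sqrt{\log N}$.
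\end{lemma}

\begin{proof}
If $g<\lambda^{24.5}$, then $\Lambda_g\le Jy$ by Lemma \ref{lem:block}, which suffices. So let $g\ge\lambda^{24.5}$ and put $\beta=\sqrt{\ell y/g}$. Then $\ell/g\le\beta\le C\lambda^{0.75}$.

For $m>0$, let $H_m(x)=x^2$ for $0\le x\le m$ and $H_m(x)=2mx-m^2$ for $x>m$. This function is convex in $x$, has slope at most $2\min\{x,m\}$, and is nondecreasing in $m$.

\emph{Step 1: one block.} For any pool $P_0\subseteq R$, let $m=\max\{2M_0,gy\}$ and $\gamma=E[H_m(M_\ell)]-M_0^2$. We claim that
\begin{equation}\label{eq:gain}
|\Theta|\le14\gamma/g .
\end{equation}
Let $T$ be the first step at which $M_t>3m/4$. A cell with positive weight has $g/2<|G|<2g\le m/4$. Up to and including step $T$, a draw from such a cell keeps $M_t$ in the range where $H_m$ is quadratic. Draws from other cells do not decrease the conditional mean of $H_m(M_t)$. By \eqref{eq:theta}, the steps $t\le T$ therefore contribute at most $2\gamma/g$ to $|\Theta|$.

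The later steps contribute at most $yE[M_T1\{T\le\ell\}]$, by Lemma \ref{lem:block} applied to each member of $S_T$. The function $H_m(x)-M_0^2-2M_0(x-M_0)$ is nonnegative, and it is at least $mx/12$ for $x\ge3m/4$. Its expectation at $x=M_{\min\{T,\ell\}}$ is at most $\gamma$. Hence $E[M_T1\{T\le\ell\}]\le12\gamma/m$. Since $m\ge gy$, this proves \eqref{eq:gain}.

\emph{Step 2: induction.} Suppose $s\ge gy$ and $B\ge0$ are such that $|Y_j(R,S)|\le B|S|$ whenever $j\le J$ and $|S|\ge s/2$. We show that, for a large absolute constant $C_1$ and all $j\le J$ and $S\subseteq R$,
\begin{equation}\label{eq:ind}
|Y_j(R,S)|\le a_j|S|-\frac{14}gH_s(|S|),\qquad a_j=B+\frac{28s}g+C_1j\beta .
\end{equation}
The right side is nondecreasing in $|S|$ and is at least $B|S|$. So \eqref{eq:ind} holds if $j=0$ or $|S|\ge s/2$. Assume it for $j-1$, which implies $\max|X_{j-1}|\le a_{j-1}$, and let $M_0=|S|<s/2$. Then $m\le s$.

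In both cases of Lemma \ref{lem:rec}, the induction hypothesis and $E[M_\ell]=M_0$ give
\begin{equation}\label{eq:cont}
E\big[|Y_{j-1}(R^\circ,S')|+\kappa\max|X_{j-1}|\big]\le a_{j-1}M_0-\frac{14}gE[H_m(M_\ell-\kappa)].
\end{equation}

Suppose $M_0\ge g\beta$. Use Lemma \ref{lem:rec}(a) and $H_m(M_\ell-\kappa)\ge H_m(M_\ell)-2m\kappa$. By \eqref{eq:gain} and \eqref{eq:cont},
\[
|Y_j(R,S)|\le a_{j-1}M_0-\frac{14}gM_0^2+C\ell\Big(y+\frac mg\Big).
\]
The last term is $O(\beta M_0)$, because $\ell y=g\beta^2$ and $\ell/g\le\beta$. This gives \eqref{eq:ind}.

Suppose $M_0<g\beta$. Apply Lemma \ref{lem:rec}(b) to each singleton, and use $H_m(M_\ell-\kappa)\ge H_m(M_\ell)-4\ell M_\ell$. By \eqref{eq:gain} and \eqref{eq:cont}, $|X_j(R,a)|\le a_{j-1}+56\ell/g$. Summing over $a\in S$ gives \eqref{eq:ind}, because $14|S|^2/g\le14\beta|S|$.

\emph{Step 3: choice of $s$.} By \eqref{eq:ind}, $\Lambda_g\le B+28s/g+C\lambda^{22.75}$.

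If $g>\lambda^{26}$, take $s=2N+gy$ and $B=0$. No set has size $s/2$ or more, and $s/g=O(\lambda^{22})$.

If $g\le\lambda^{26}$, take $s=4C_0w$, which exceeds $gy$. Lemma \ref{lem:large} allows $B=(\Lambda_g+\lambda^{22.5})/2$, and $s/g=O(\lambda^{22.5})$. Since $\Lambda_g$ is finite, the term $\Lambda_g/2$ can be moved to the left side.

In both cases $\Lambda_g=O(\lambda^{22.75})$.
\end{proof}

\subsection{Completion of the Proof}\label{app:end}

There are $O(\log N)$ values of $g$, and $w/N\le1/\lambda$. Lemmas \ref{lem:cmp}(b) and \ref{lem:single} therefore give, for all data and flags,
\[
\Lambda^*\le\bar\Lambda:=C\lambda^{22.75}(\log N)^{3/2}.
\]

We now let the data and the flags be random. Let $K=\lceil N\log N/w\rceil$, let $R_k$ be the state of the algorithm after $kw$ draws, and let $\mathcal H$ be its total reward. We decompose $\mathcal H$ as follows.

The reward earned after $Kw$ draws is at most the number of units not yet drawn, whose second moment is at most two. The rewards in the $K$ windows of $w$ draws, minus their conditional means given the data, the flags and the earlier draws, are martingale differences bounded by $w$. By Lemma \ref{lem:cmp}(a), these conditional means are $W_J(R_k)+O(w\ell\bar\Lambda/N)$. Hence
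\begin{equation}\label{eq:sd}
\sqrt{\var[\mathcal H]}\le\sum_{k<K}\sqrt{\var[W_J(R_k)]}+w\sqrt K+CKw\ell\bar\Lambda/N+2 .
\end{equation}

To bound the first sum, note that if two states of the algorithm differ by one unit $e$, they differ by at most one unit after a common draw $c$. If $c=e$, the difference moves to the partner of $e$. If $c$ picks $e$, it moves to the next choice of $c$. Otherwise it stays at $e$.

Regard $W_J(R_k)$ as a function of independent inputs: the draws and, for each $i$, the vector consisting of $Z_i$ and the flags between $i$ and the units of smaller index. Changing one draw changes $R_k$ by at most four units, and so changes $W_J(R_k)$ by at most $4\bar\Lambda$.

Now change the input of unit $i$. Both versions of $R_k$ differ by at most one unit from the state $\tilde R_k$ reached when $i$ is absent from the start. The value $W_J(\tilde R_k)$ does not depend on that input. So $W_J(R_k)$ changes by at most $2\bar\Lambda$.

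The Efron--Stein inequality gives $\var[W_J(R_k)]\le C(N+Kw)\bar\Lambda^2$. Since $K=O(\lambda\log N)$, \eqref{eq:sd} becomes
\[
\sqrt{\var[\mathcal H]}\le C\lambda^{47.75}(\log N)^3 .
\]
Thus $\var[\mathcal H/n]\le CN^{-1/96}(\log N)^6=O(n^{-1/100})$. \qed

\end{document}
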